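\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{lemma}{Lemma}
\newcommand{\EL}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}

\title[Invariant expectations: short proofs]{Short proofs of the Douglas--Nowak theorems on invariant expectations and Hopf modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Douglas and Nowak proved that a finitely generated group is exact if and only if it has an invariant expectation. They deduced that its bounded cohomology then vanishes with coefficients in weak-$*$ closed Hopf modules. We give short, self-contained proofs of both theorems. The first follows from an identity: the least displacement of an expectation equals the infimum of the displacements of probability fields. The only nonlinear step is a one-line inequality between positive parts. The second theorem is proved by writing down the primitive.
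\end{abstract}

\maketitle

\section{Definitions and statements}

We use the definitions of \cite{DN}, in lighter notation. All spaces are real, and $G$ is a group generated by a nonempty finite set $S$. Let $C=\ell_\infty(G)$, with unit $\one$. The group acts on $C$ and on $\ell_1(G)$ by $(gf)(x)=f(g^{-1}x)$.

If $X$ is a Banach space with a uniformly bounded linear $G$-action, then $G$ acts on the space $\EL(X,C)$ of bounded operators by
\[
(gT)(v)=g\bigl(T(g^{-1}v)\bigr).
\]
This space is the dual of $\ell_1(G,X)$. The evaluations $T\mapsto T(v)(x)$ are weak-$*$ continuous, and on bounded sets they determine the weak-$*$ topology. A \emph{Hopf $G$-module} is a closed subspace of some $\EL(X,C)$ that is stable under $G$ and under multiplication by $C$.

\subsection*{Fields and exactness}
A \emph{field} is a bounded family $\xi=(\xi^x)_{x\in G}$ in $\ell_1(G)$ whose members are all supported in one finite set. (In \cite{DN}, $\xi^x(h)$ is written $\xi_h(x)$.) Put
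\[
\|\xi\|=\sup_x\|\xi^x\|_1,\qquad
(g\xi)^x=g\bigl(\xi^{g^{-1}x}\bigr),\qquad
\sigma(\xi)(x)=\sum_{h\in G}\xi^x(h).
\]
The completion of the space of fields is $V=\ell_u(G)$, and $\sigma\in\EL(V,C)$. Let $\W_{00}$ be the space of fields for which $\sigma(\xi)$ is constant, and write $\sigma(\xi)=m(\xi)\one$ for such fields. Let $P\subset\W_{00}$ be the set of \emph{probability fields}, those for which every $\xi^x$ is a probability measure.

For a vector $z$ in any normed $G$-module, define its \emph{displacement}
\[
d(z)=\max_{s\in S}\|sz-z\|,
\qquad\text{and put}\qquad
\rho=\inf_{p\in P}d(p).
\]
The group is \emph{exact} if $\rho=0$. This is \cite[Definition 3.1]{DN}. It agrees with the $C^*$-algebraic definition by \cite{HR,Oz}, a fact we do not use.

\subsection*{Expectations}
Each $\xi\in V$ defines $\hat\xi\in\EL(\EL(V,C),C)$ by $\hat\xi(T)=T(\xi)$. For $M\in\EL(\EL(V,C),C)$, the definition of the actions gives
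\begin{equation}\label{action}
(gM)(T)(x)=M(g^{-1}T)(g^{-1}x),
\qquad
(g\hat\xi)(T)=T(g\xi).
\end{equation}
In particular, $M\mapsto(gM)(T)(x)$ is weak-$*$ continuous.

Let $\W$ be the weak-$*$ closure of $\{\hat\xi:\xi\in\W_{00}\}$. An \emph{expectation} is an element $M\in\W$ with $M(\sigma)=\one$. Neither positivity nor $\|M\|=1$ is assumed. An expectation is \emph{invariant} if $G$ fixes it, that is, if $d(M)=0$.

The two main results of \cite{DN} are the following.

\begin{theorem}[{\cite[Theorem 1.1]{DN}}]\label{A}
$G$ is exact if and only if it has an invariant expectation.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2, Proposition 5.1]{DN} for exact $G$; \cite{DN2} in general}]\label{B}
If $E$ is a weak-$*$ closed Hopf $G$-module, then $H^n_b(G,E)=0$ for all $n\ge1$.
\end{theorem}

Theorem~\ref{A} says that one side of the following identity vanishes if and only if the other does. We prove the identity directly.

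\begin{theorem}\label{C}
$\displaystyle\min\{d(M): M\text{ is an expectation}\}=\rho.$
\end{theorem}

\section{Earlier proofs, and what is new}

\subsection*{Earlier proofs}
An exact group has an invariant expectation by weak-$*$ compactness. The work in Theorem~\ref{A} is the converse. The proof in \cite{DN} has four stages:
\begin{enumerate}
\item approximate $M$ by a net of fields and control their masses;
\item pass to convex combinations by Mazur's lemma, as in Day's argument for amenable groups \cite{Day};
\item take absolute values;
\item renormalize, with a page of estimates that loses a factor $4$.
\end{enumerate}

Monod \cite[\S3.1]{Mo} and Brodzki, Niblo, Nowak and Wright \cite[Theorem A]{BNNW1} proved analogues for actions on compact spaces, with a bidual in place of $\W$. They use the same four stages, starting from Goldstine's theorem. Monod's version is very concise and has the constant $2$. In \cite[Theorem 8]{BNNW2}, Brodzki, Niblo, Nowak and Wright obtain a homological criterion by a Hahn--Banach extension, which can replace stages (1) and (2). They then invoke a density argument and the standard normalization (3)--(4). The arguments of \cite{Mo} and \cite{BNNW2} are the simplest I know.

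In \cite{DN}, Theorem~\ref{B} is deduced from Theorem~\ref{A} in degree one. Higher degrees are treated by a sketched dimension shift due to Monod. The simplest proof I know is in \cite[Theorems 1, 7, 8]{DN2}, where Douglas and Nowak discovered that exactness is unnecessary. They construct a ``weak invariant expectation'' by restriction to the diagonal and approximate it by probability fields. They deduce that $E$ is relatively injective, and then quote the vanishing theorem for relatively injective modules.

\subsection*{What is new}
\begin{itemize}
\item Stages (3) and (4) become one pointwise inequality. We normalize the \emph{positive part} instead of the absolute value. This does not increase distances, and there is no error term from the denominators to estimate.
\item The converse in Theorem~\ref{A} is read off from one linear identity, \eqref{identity} below, which holds on $\W$ itself. The proof needs no identification of $\W$ with a bidual, no use of Goldstine's or Mazur's theorem, no correction of masses and no truncation of supports.
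\item No constant is lost, so the same argument gives Theorem~\ref{C}, which also has content for non-exact groups. I have not found this identity in the literature.
\item Theorem~\ref{B} is proved by a formula for the primitive. Expectations, relative injectivity and dimension shifting are not needed.
\end{itemize}

Three ingredients are borrowed. The compactness step is from \cite{DN}, the Hahn--Banach extension is from \cite{BNNW2}, and the use of the diagonal is from \cite{DN2}. Thus, compared with the best proof of Theorem~\ref{A} that can be assembled from all these papers, the main gain is the lemma below. That lemma is elementary and may well be known in other contexts.

The only results quoted in the proofs are the Hahn--Banach and Banach--Alaoglu theorems.

\section{Proof of Theorems \ref{A} and \ref{C}}

If $u\in\ell_1(G)$ has sum $1$, then $u^+=\max(u,0)$ has norm at least $1$. So
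\[
r(u)=u^+/\|u^+\|_1
\]
is a probability measure. The map $r$ commutes with translations and does not enlarge supports.

\begin{lemma}
If $u,v\in\ell_1(G)$ both have sum $1$, then $\|r(u)-r(v)\|_1\le\|u-v\|_1$.
\end{lemma}

\begin{proof}
By symmetry, assume $\|u^+\|_1\ge\|v^+\|_1$. Then, pointwise,
\[
r(u)-r(v)\ \le\ \frac{u^+-v^+}{\|u^+\|_1}\ \le\ (u-v)^+ .
\]
Both $r(u)-r(v)$ and $u-v$ have sum $0$, and every $w$ of sum $0$ satisfies $\|w\|_1=2\|w^+\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
\emph{Every expectation has $d(M)\ge\rho$.}
If $\xi\in\W_{00}$ has $m(\xi)=1$, then $p^x=r(\xi^x)$ defines a probability field with $(sp)^x=r((s\xi)^x)$. The lemma gives $\rho\le d(p)\le d(\xi)$. By scaling, the case $m(\xi)=0$ being trivial,
\[
\rho\,|m(\xi)|\le d(\xi)\qquad\text{for all }\xi\in\W_{00}.
\]
Hence $(s\xi-\xi)_{s\in S}\mapsto\rho\,m(\xi)$ is a well-defined linear functional of norm at most $1$ on a subspace of $V^S$, where $V^S$ has the maximum norm. By Hahn--Banach it extends to a functional $(\varphi_s)_{s\in S}$ on $V^S$ with $\sum_s\|\varphi_s\|\le1$. Define $T_s\in\EL(V,C)$ by $T_s(\xi)=\varphi_s(\xi)\one$. By \eqref{action}, the identity
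\begin{equation}\label{identity}
\rho\,M(\sigma)=\sum_{s\in S}(sM-M)(T_s)
\end{equation}
holds when $M=\hat\xi$ with $\xi\in\W_{00}$. Evaluated at any $x\in G$, both sides are weak-$*$ continuous in $M$. So \eqref{identity} holds for all $M\in\W$. If $M(\sigma)=\one$, taking norms gives $\rho\le d(M)$.

\smallskip
\emph{Some expectation has $d(M)\le\rho$.}
Choose $p_n\in P$ with $d(p_n)\to\rho$. Since $\|\hat p_n\|\le1$, the sequence $(\hat p_n)$ has a weak-$*$ cluster point $M$. Then $M\in\W$ and $M(\sigma)=\one$. By \eqref{action}, $(sM-M)(T)(x)$ is a cluster point of the numbers $T(sp_n-p_n)(x)$. Its absolute value is therefore at most $\rho\|T\|$, for all $s$, $T$ and $x$. Thus $d(M)\le\rho$.
\end{proof}

In particular, an expectation with $d(M)=0$ exists if and only if $\rho=0$. This is Theorem~\ref{A}.

\section{Proof of Theorem \ref{B}}

Let $E\subseteq\EL(X,C)$ be a weak-$*$ closed Hopf $G$-module. An operator $T\in\EL(X,C)$ is the same as a bounded family of coordinates $T_x\in X^*$, where $T_x(v)=T(v)(x)$. With the dual action on $X^*$, we have $(gT)_x=g(T_{g^{-1}x})$.

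For a bounded map $b\colon G\to E$, define its diagonal $\Delta b\in\EL(X,C)$ by
\[
(\Delta b)_x=b(x)_x .
\]
For finite $F\subseteq G$, the element $\sum_{x\in F}1_{\{x\}}\,b(x)=1_F\,\Delta b$ lies in $E$. These elements converge weak-$*$ to $\Delta b$ as $F$ increases, so $\Delta b\in E$.

\subsection*{Degree one}
Let $b$ be a bounded cocycle. The $x$-coordinate of the cocycle identity $b(x)=g\,b(g^{-1}x)+b(g)$ reads
\[
(\Delta b)_x=(g\,\Delta b)_x+b(g)_x .
\]
So $b(g)=g\phi-\phi$ with $\phi=-\Delta b\in E$. This proves \cite[Theorem 1.2]{DN}.

\subsection*{All degrees}
By definition, $H_b^*(G,E)$ is the cohomology of the complex of bounded equivariant maps $c\colon G^{n+1}\to E$. The differential $\partial$ is the alternating sum over omitted variables. Given $c$ with $\partial c=0$ and $n\ge1$, put
\[
a(g_1,\dots,g_n)_x=c(x,g_1,\dots,g_n)_x .
\]
Each value of $a$ is a diagonal, so it lies in $E$, and $\|a\|_\infty\le\|c\|_\infty$. The map $a$ is equivariant, because
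\[
a(gg_1,\dots,gg_n)_x
=g\bigl(c(g^{-1}x,g_1,\dots,g_n)_{g^{-1}x}\bigr)
=\bigl(g\,a(g_1,\dots,g_n)\bigr)_x .
\]
The $x$-coordinate of $\partial c(x,g_0,\dots,g_n)=0$ reads
\[
c(g_0,\dots,g_n)_x=\partial a(g_0,\dots,g_n)_x .
\]
Hence $c=\partial a$.\qed

\section{Two remarks}

\subsection*{Why positive parts}
The lemma fails for the usual normalization $u\mapsto|u|/\|u\|_1$. For $t>0$, the vectors $(1,0,0)$ and $(1,t,-t)$ are at distance $2t$, while their images are at distance $4t/(1+2t)$. So the constant $2$ cannot be improved for that map, and its Lipschitz estimate gives only $d(M)\ge\rho/2$.

\subsection*{Arbitrary groups}
The proof of Theorem~\ref{B} applies to every discrete group. The proof of Theorem~\ref{C} applies to every nonempty finite subset $S$ of a discrete group, generating or not, and gives a minimizer in the unit ball. The $S$-fixed expectations in the unit ball form a weak-$*$ compact set, which decreases as $S$ grows. By the finite intersection property, Theorem~\ref{A} therefore holds for all discrete groups, with exactness meaning that $\rho=0$ for every such $S$.

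\end{document}
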